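\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathop{\mathbf{X}}\nolimits}
\newcommand{\F}{\mathop{\mathbf{F}}\nolimits}
\newcommand{\G}{\mathop{\mathbf{G}}\nolimits}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\pn}{\mathrm{pn}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\zero}{\mathit{zero}}
\newcommand{\one}{\mathit{one}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\pred}{\mathit{pred}}
\newcommand{\pb}{\mathtt{b}}
\newcommand{\pd}{\mathtt{d}}
\newcommand{\pe}{\mathtt{e}}
\newcommand{\po}{\mathtt{o}}
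\newcommand{\px}{\mathtt{x}}

\title{Counting Prophecies:\\ Tight Bounds for Game-based Model-Checking of Hyperproperties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Winter and Zimmermann proved that finitely many $\omega$-regular prophecies make game-based model-checking complete for HyperQPTL. Their construction uses at least one prophecy per state of certain deterministic automata. They left open how many are necessary, and even whether elementarily many suffice.

We show that, apart from a factor linear in the formula, polylogarithmically many prophecies in the size of nondeterministic automata suffice, and we prove matching lower bounds for every pattern of quantifier blocks in HyperLTL. For $\forall^*\exists^*$-formulas, the dependence on the formula drops from doubly exponential to quadratic, which is optimal. For a fixed $\forall^*\exists$-formula and systems with $n$ vertices, $(\frac12+o(1))\log^2 n/\log\log n$ prophecies suffice, and the constant $\frac12$ is optimal. For longer prefixes we determine the exact height of the tower of exponentials. In particular, elementarily many prophecies do not suffice.
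\end{abstract}

\section{Introduction}

HyperLTL~\cite{CFKMRS} specifies relations between the executions of a system by quantifying over its traces. A simple example is
\[
\phi_{\mathrm{copy}}=\forall\pi.\ \exists\pi'.\ \pe_{\pi'}\wedge\G(\px_\pi\leftrightarrow\px_{\pi'}),
\]
which says that every sequence of $\px$-values of the system is also produced by a path whose first vertex is labeled $\pe$. Coenen et al.~\cite{CFST} proposed to verify such formulas by a game. Falsifier builds a path for $\pi$ and Verifier builds one for $\pi'$, each adding one vertex per round. If Verifier can enforce the quantifier-free part, then the formula holds. The converse fails, since her correct move may depend on moves that Falsifier has yet to make.

Prophecies~\cite{AL,CFST} repair this. A prophecy is a language of infinite words. In every round, Falsifier must declare whether the rest of his trace belongs to it, and he loses if he lies. Beutner and Finkbeiner~\cite{BF22} proved that finitely many $\omega$-regular prophecies make the game complete for $\forall^*\exists^*$-formulas. Winter and Zimmermann~\cite{WZ} extended this to all quantifier prefixes, and to HyperQPTL, using a coalition of Verifiers with imperfect information. A related game is studied in~\cite{BF25}, and prophecies have since been applied to context-free hyperproperties~\cite{KWZ}.

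Each prophecy doubles the number of Falsifier's moves, so one would like to use few of them. The obstacle is that a prophecy sees only a suffix. It knows neither the round number nor Verifier's current vertex, so it cannot simply name her next move. The constructions of~\cite{BF22,WZ} therefore provide prophecies for every combination of automaton states and system vertices. Already for $\forall\exists$-formulas of HyperLTL, their number is doubly exponential in the formula and polynomial in the system. Winter and Zimmermann ask for lower bounds, and point out that the complexity of model-checking does not exclude an elementary number of prophecies for the full logic.\footnote{The number of prophecies is also discussed in~\cite{BF22}. As we recall it, that discussion gives a lower bound logarithmic in the system, and a binary encoding with logarithmically many prophecies for safety formulas. We have not been able to compare the precise hypotheses. For the game of~\cite{WZ}, Theorem~\ref{thm:ae} excludes a logarithmic upper bound even for the safety formula $\phi_{\mathrm{copy}}$.}

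\subparagraph*{Our Contribution.}
We strengthen the completeness theorem of~\cite{WZ}, keeping the game and the notion of prophecy unchanged. Let $n$ be the product of the sizes of nondeterministic B\"uchi automata describing the tasks of the Verifiers. Then $O((|\phi|+\log n)\log n)$ effectively computable prophecies suffice for every HyperQPTL sentence $\phi$ (Theorem~\ref{thm:upper}).

We also prove matching lower bounds, which hold even if prophecies may be arbitrary languages. Consider HyperLTL sentences of size $s$ with $v$ trace variables and systems with vertex set $V$, and put $\beta=s+v\log|V|$. The worst-case number of prophecies is as follows (Theorems~\ref{thm:ae} and~\ref{thm:tower}).
\begin{itemize}
\item For $\forall^*\exists^*$-sentences, it is $\Theta(\beta^2/\log(1+\beta/s))$.
\item For $\phi_{\mathrm{copy}}$, it is $(\frac12+o(1))\log^2|V|/\log\log|V|$, and no fixed $\forall^*\exists$-sentence needs asymptotically more.
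\item For prefixes with at least three quantifier blocks, it is $k$-fold exponential in $\Theta(\beta)$, where $k$ is the number of blocks after the first existential one.
\end{itemize}
The remaining prefixes have the form $\exists^*\forall^*$ and need no prophecies~\cite{BF25}.

The upper bounds exploit that the Verifiers remember earlier declarations. Late in a play, a long description of the future can be sent to them one bit per round. Early in a play, they follow waypoints announced in the first round. These are placed at geometrically growing distances and are connected with the help of a growing lookahead. An entropy argument shows that each of these scales has to be paid for separately.

Several ingredients adapt known ideas. The lookahead schedule resembles pyramid broadcasting~\cite{VI}, and synchronizing on aperiodic factors is the idea behind Krieger's marker lemma~\cite{Kr}. Moving as fast as possible towards an accepting state is the progress measure of~\cite{BF22,WZ}, and updating information about suffixes from right to left is familiar from~\cite{CM}. The entropy argument is modeled on lower bounds for priority encoding and broadcasting~\cite{ABELS,ES}. The nested counters are a variant of the yardstick construction in~\cite{SVW}.

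\section{Preliminaries}

Logarithms are binary unless a base is given. We put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

\subparagraph*{Words, Transition Systems, and Automata.}
For an infinite word $w$, we write $w[r,t)$ for $w(r)\cdots w(t-1)$ and $\sigma^rw$ for the suffix starting at position $r$. A word $w$ has period $d\ge1$ if $w(j)=w(j+d)$ whenever both sides are defined. By the theorem of Fine and Wilf~\cite{FW}, two infinite words with periods at most $N$ are equal if their first $2N$ letters agree.

A transition system $\T=(V,E,V_I,\lambda)$ is a finite directed graph without dead ends, with a nonempty set $V_I$ of initial vertices and a labeling $\lambda\colon V\to2^{\mathrm{AP}}$. Its paths are infinite and start in $V_I$. Its traces are the label sequences of its paths.

An \emph{automaton} is a nondeterministic B\"uchi automaton with one initial state and a linearly ordered state set. Adding a rejecting sink if necessary, we assume that every state has a successor under every letter. A run $\rho$ on $y$ moves from $\rho(r)$ to $\rho(r+1)$ by reading $y(r)$. A state is \emph{live} for $y$ if some accepting run on $y$ starts in it.

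A map from $\Sigma^\omega$ to a finite set is \emph{regular} if all preimages are $\omega$-regular. A map from $\Sigma^\omega$ to $\Gamma^\omega$ is regular if its graph is $\omega$-regular. By B\"uchi's theorem~\cite{Bu}, regularity is effectively equivalent to definability in monadic second-order logic (MSO). Hence regular maps are closed under composition, and if $\tau$ is a regular map into a finite set, then $w\mapsto\tau(w)\tau(\sigma w)\tau(\sigma^2w)\cdots$ is regular.

\subparagraph*{HyperLTL and HyperQPTL.}
We write sentences as
\[
\phi=\forall U_1\,\exists E_1\cdots\forall U_m\,\exists E_m.\ \psi,
\]
where the blocks $U_i$ and $E_i$ are disjoint sets of trace variables, all nonempty except possibly $U_1$ and $E_m$. The variables range over the traces of $\T$. In HyperLTL, $\psi$ is an LTL formula over atoms $\mathtt p_\pi$, meaning that $\mathtt p$ currently holds on $\pi$. In HyperQPTL, as defined in~\cite{WZ}, $\psi$ may also quantify over auxiliary propositions. If $\phi$ has $v$ trace variables, we put $\|\T,\phi\|=|\phi|+v\log|V|$.

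Let $\phi_i$ be the part of $\phi$ after $\exists E_i$, so that $\phi_m=\psi$, and let $\phi_0=\phi$. The standard translation by products, projections, and complementations yields the following.

\begin{proposition}[\cite{SVW,VW,FRS}]\label{prop:aut}
For each $i$, one can compute an automaton $\B_i$ that reads valuations of those atoms of $\psi$ whose trace variable is quantified in $U_1,E_1,\dots,U_i,E_i$, and that accepts if and only if $\phi_i$ holds over $\T$. The automaton $\B_m$ does not depend on $\T$. If $\phi_i$ is a HyperLTL formula with $k$ quantifier blocks, then $\B_i$ has at most $\exp_{k+1}(O(\|\T,\phi\|))$ states.
\end{proposition}

\section{Game-based Model-Checking}

We recall the game of~\cite{WZ}, and then reduce its completeness to a statement about automata.

\subsection{The Game with Prophecies}

A \emph{prophecy of level $i$} is a set of assignments of traces to $U_1\cup\dots\cup U_i$, viewed as a language of infinite words. Given a finite family of prophecies, the game is played in rounds $r=0,1,2,\dots$. In each round, the following happens for $i=1,\dots,m$.
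\begin{enumerate}
\item Falsifier extends the path of each variable in $U_i$ by a vertex, and declares a truth value for each prophecy of level $i$.
\item Verifier $i$ extends the path of each variable in $E_i$ by a vertex.
\end{enumerate}
Verifier $i$ observes and remembers exactly the moves and declarations of levels $1,\dots,i$. A play is \emph{truthful} if, for all $r$, the declarations in round $r$ correctly state which prophecies contain the suffix of Falsifier's traces starting at position $r$. The coalition of Verifiers wins a play if it is not truthful or if its traces satisfy $\psi$. It wins the game if it has strategies under which it wins every play.

In~\cite{WZ}, declarations are stored in extra vertex labels and truthfulness becomes a premise of the formula. For $\omega$-regular prophecies, this presents the game above as a finite graph game with a parity condition. The extra labels on the Verifiers' paths are ignored there, so they do not affect the winner. We need soundness in the following form.

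\begin{lemma}[cf.~\cite{WZ}]\label{lem:sound}
In every truthful play consistent with winning strategies, the traces of levels $1,\dots,i$ satisfy $\phi_i$. In particular, if the coalition wins, then $\T\models\phi$.
\end{lemma}

\begin{proof}
We use downward induction on $i$. The case $i=m$ is the winning condition. In a truthful play, Falsifier can replace his paths for $U_i$ by arbitrary ones and adjust his declarations of levels at least $i$. This changes nothing on levels below $i$. In the new play, the reply of Verifier $i$ satisfies $\phi_i$. Hence the traces of levels below $i$ satisfy $\forall U_i\exists E_i.\,\phi_i$, which is $\phi_{i-1}$.
\end{proof}

For $\T\models\phi$, let $\pn(\T,\phi)$ be the least total number of $\omega$-regular prophecies with which the coalition wins.

\subsection{Guiding a Cascade of Automata}

Given finitely many prophecies over an alphabet $\Sigma$, let $P(w)$ be the vector of their truth values on $w$, and put
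\[
\obs_r(w)=\bigl(w(t),P(\sigma^tw)\bigr)_{0\le t\le r}.
\]
A quantity depending on $w\in\Sigma^\omega$ is \emph{known in round $r$} if it is a function of $\obs_r(w)$. If the prophecies are $\omega$-regular, such a quantity is a regular map.

Let $\Sigma_i=\{0,1\}^{a_i}$ with $a_1\le\dots\le a_m=a$. For $j<i$, we read words over $\Sigma_i$ as words over $\Sigma_j$ by dropping the additional bits. A \emph{cascade} consists of automata $\A_1,\dots,\A_m$, where $\A_i$ has a state set $Q_i$ with $|Q_i|\ge2$ and the alphabet $\Sigma_i\times Q_1\times\dots\times Q_{i-1}$. A word $w\in\Sigma_i^\omega$ and runs $\rho_1,\dots,\rho_{i-1}$ of the earlier automata \emph{induce} the input
\[
y_i(r)=\bigl(w(r),\rho_1(r+1),\dots,\rho_{i-1}(r+1)\bigr)
\]
of $\A_i$.

\begin{definition}[Guide]
A guide for a cascade consists, for each $i$, of finitely many $\omega$-regular prophecies over $\Sigma_i$, said to be of level $i$, and of a run $\rho_i$ of $\A_i$ for each $w\in\Sigma_i^\omega$. This run starts in the initial state and reads the input $y_i$ induced by $w$ and the runs $\rho_1,\dots,\rho_{i-1}$ for $w$. We require that
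\begin{enumerate}
\item $\rho_i$ is accepting whenever $\A_i$ accepts $y_i$, and
\item $\rho_i(r+1)$ is known in round $r$ from the prophecies of levels at most $i$.
\end{enumerate}
\end{definition}

The \emph{cascade of $(\T,\phi)$} is defined as follows. The letters of $\Sigma_i$ are the valuations of those atoms of $\psi$ whose variable is in $U_1\cup\dots\cup U_i$, so $a\le|\phi|$. Besides a fresh initial state, the states of $\A_i$ are the pairs consisting of a state of $\B_i$ and a tuple in $V^{E_i}$. A transition first moves each vertex of the tuple along an edge. It then takes a transition of $\B_i$, under the valuation given by the letter of $\Sigma_i$, the vertices stored in the states of $\A_1,\dots,\A_{i-1}$ being read, and the new tuple. The first transition instead picks initial vertices and starts from the initial state of $\B_i$. Letters containing a fresh initial state never occur and get arbitrary transitions. Acceptance is inherited from $\B_i$.

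\begin{lemma}\label{lem:guide}
If $\T\models\phi$, then the coalition wins with the prophecies of any guide for the cascade of $(\T,\phi)$.
\end{lemma}

\begin{proof}
Suppose that Falsifier's letters and declarations of levels at most $i$ up to round $r$ equal $\obs_r(w)$ for some $w\in\Sigma_i^\omega$. Then Verifier $i$ moves to the vertices stored in $\rho_i(r+1)$. This is independent of the choice of $w$, and it is legal because $\rho_i$ is a run. If there is no such $w$, she moves arbitrarily.

Consider a truthful play. The sentence $\phi_0$ holds. If the traces of levels below $i$ satisfy $\phi_{i-1}$, then Falsifier's traces for $U_i$ admit a reply satisfying $\phi_i$, so $\A_i$ accepts $y_i$. Hence $\rho_i$ is accepting, and the traces of levels at most $i$ satisfy $\phi_i$. By induction, $\psi$ holds.
\end{proof}

\section{Complete Prophecies for a Single Automaton}\label{sec:single}

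We first treat cascades of length one, which correspond to $\forall^*\exists^*$-sentences. The tools of the next two subsections are used again for general cascades in Section~\ref{sec:general}.

\subsection{Lookahead and Broadcasts}

For integers $c\ge2$ and $K\ge1$, define $t_0=0$, $t_j=c^j$ for $1\le j\le K$, and $L=t_K$.

\begin{lemma}[Lookahead]\label{lem:look}
Over $\{0,1\}^a$, at most $cK$ $\omega$-regular prophecies for each of the $a$ bits ensure the following. For $j<K$, the prefix $w[0,t_j+t_{j+1})$ is known in round $t_j$. For $r\ge L$, the prefix $w[0,r+L)$ is known in round $r$.
\end{lemma}

\begin{proof}
For $1\le i\le c$ and $0\le j<K$, let the prophecies reveal the letter $ic^j$ positions ahead. In round $r$, the letters in the intervals $[ic^j,ic^j+r]$ with $0\le i\le c$ are known. If $r\ge c^j-1$, these intervals cover $[0,r+c^{j+1}]$. Both claims follow.
\end{proof}

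Next, we send a long message one bit at a time. As a prophecy has no access to the round number, the message boundaries have to be read off the word itself.

\begin{lemma}[Broadcast]\label{lem:broad}
Let $N\ge1$ and let $\tau\colon\Sigma^\omega\to\{0,1\}^N$ be regular. One can compute three $\omega$-regular prophecies such that, in every round $r\ge5N$, some position $\theta=\theta_r(w)$ with $r-4N<\theta\le r$ is known, together with $\tau(\sigma^\theta w)$.
\end{lemma}

\begin{proof}
Call an infinite word \emph{periodic} if it has a period at most $N$. A \emph{marker} is a word of length $2N+1$ without such a period. Two occurrences of the same marker start more than $N$ positions apart.

If no marker occurs infinitely often in $w$, then $w$ has a periodic suffix. Indeed, for all large $j$, the factor $w[j,j+2N+1)$ extends to a periodic word $v_j$. The words $\sigma v_j$ and $v_{j+1}$ share their first $2N$ letters, so they are equal. Hence $\sigma^jw=v_j$ for large $j$.

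Call $v$ an \emph{anchor} if it is periodic, or if it starts with the lexicographically least marker that occurs infinitely often in it. We have just seen that every word has a suffix that is an anchor. Let $\delta(v)\in\{0,\dots,N-1\}$ be the residue modulo $N$ of the least $j$ for which $\sigma^jv$ is an anchor. The three prophecies are the sets of words $v$ such that, respectively,
\begin{enumerate}
\item $v$ is periodic,
\item $\delta(v)=0$,
\item bit number $\delta(v)$ of $\tau(\sigma^{\delta(v)}v)$ is $1$, counting bits from $0$.
\end{enumerate}
All three are MSO-definable.

Let $r'=r-2N$. The first prophecy tells whether $\sigma^{r'}w$ is periodic. If so, this suffix is determined by $w[r',r)$, and we take $\theta=r'$.

Otherwise, no suffix starting at or before $r'$ is periodic. All suffixes of $w$ have the same infinitely recurring markers, so the anchor positions in $[0,r']$ are more than $N$ apart. Write $\delta_j=\delta(\sigma^jw)$. Then $\delta_j=0$ at anchor positions and $\delta_j\equiv\delta_{j+1}+1\pmod N$ elsewhere. Call $t\in(r'-2N,r']$ \emph{good} if $\delta_t=0$ and $\delta_j\ne0$ for $t-N<j<t$. These positions are nonnegative, as $r'\ge3N$.

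A good position exists. Since $\delta_{j+\delta_j}=0$ for all $j$, some $t'\in(r'-N,r']$ has $\delta_{t'}=0$. If $(t'-N,t')$ contains no anchor position, then $t'$ is good. If it contains an anchor position $t$, then $(t-N,t)$ contains none, so $t$ is good.

Let $\theta$ be the least good position, which is known from the second prophecy. We have $\delta_{\theta-i}=i$ for $0\le i<N$. Thus the third prophecy reveals bit $i$ of $\tau(\sigma^\theta w)$ in round $\theta-i$.
\end{proof}

\subsection{Greedy Runs}

Fix an automaton with state set $Q$. If $q$ is live for $y$, let $\dist_y(q)$ be the least $r$ such that some accepting run from $q$ on $y$ is in an accepting state at time $r$. Otherwise, let $\dist_y(q)=\infty$. For live $q$, let $\rank_y(q)$ be the number of states with strictly smaller distance, and let $\rank_y(q)=\infty$ otherwise. The table $\rank_y$ can be written with $|Q|^2$ bits.

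The \emph{greedy run} from $q$ on $y$ moves, in step $r$, to the $y(r)$-successor of its current state that minimizes $\rank_{\sigma^{r+1}y}$. Ties are broken by the order on $Q$. Note that suffixes of greedy runs are greedy.

\begin{lemma}\label{lem:greedy}
\begin{enumerate}
\item If $q$ is live for $y$, then the greedy run from $q$ on $y$ is accepting.
\item For a letter $\gamma$, the table $\rank_{\gamma y}$ is determined by $\gamma$ and $\rank_y$.
\item The table $\rank_y$ and the greedy run from $q$ are regular maps of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be the minimum of $\dist_y$ over the $\gamma$-successors of $q$. Then $\dist_{\gamma y}(q)$ is $\infty$ if $d=\infty$, is $0$ if $d<\infty$ and $q$ is accepting, and is $d+1$ otherwise. So a greedy run from a live state stays live, and its distance decreases at each step from a non-accepting state. This proves the first claim. The same formula shows that the order and finiteness of the values $\dist_{\gamma y}$ depend only on $\gamma$ and on the order and finiteness of the values $\dist_y$. This proves the second claim. The third holds because $\dist_y(q)\le r$ is expressible in MSO with a free position variable $r$.
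\end{proof}

\subsection{Waypoints}

A broadcast of the ranks lets Verifier follow the greedy run from round $L$ on, where $L$ is polynomial in the number $n$ of states. To get her there, one can announce her states at the times $t_1,\dots,t_K$, at a cost of $\log n$ bits each. The next proof lowers the cost of the $j$-th waypoint to roughly $\log(n/t_j)$, by broadcasting states that are not live. This is what yields the optimal constant.

\begin{lemma}\label{lem:single}
For fixed $a$, every automaton with $n$ states over $\{0,1\}^a$ has a computable guide with at most $(\frac12+o(1))\log^2n/\log\log n$ prophecies, as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $c=\lceil\log n/\log\log n\rceil$, $N=n^2$, and $K=\lceil\log_c(5N)\rceil$. We include the prophecies of Lemma~\ref{lem:look}. Choose $\kappa=O(\log n)$ such that $\kappa$ bits encode either a triple in $Q\times[0,L)\times Q$ or a padding symbol. For $j<K$, put $h_j=\lceil5\kappa n/c^j\rceil$.

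\emph{Lists of excluded states.}
Fix $j<K$ and a word $v$. For $q\in Q$ and $0\le d\le t_j$, let $R(q,d)$ be the set of states reachable from $q$ by reading $v[d,t_{j+1})$. If it contains a state that is live for $\sigma^{t_{j+1}}v$, let $f(q,d)$ be the least such state, and let $D(q,d)$ be the set of smaller elements of $R(q,d)$.

Start with $D=\emptyset$ and an empty list. As long as some pair with defined $f(q,d)$ satisfies $|D(q,d)\setminus D|\ge h_j$, take the first such pair, append $(q,d,f(q,d))$ to the list, and add $D(q,d)$ to $D$. No state in $D$ is live for $\sigma^{t_{j+1}}v$. Hence, on termination,
\begin{equation}\label{eq:hint}
f(q,d),\text{ if defined, is among the first $h_j$ elements of }R(q,d)\setminus D.
\end{equation}
The set $D$ can be recovered from the list and $v[0,t_{j+1})$. The list is a regular map of $v$, as it depends only on this prefix and on a set of live states. It has at most $\lfloor n/h_j\rfloor$ entries, so it fits into $N_j=\kappa\lfloor n/h_j\rfloor\le c^j/5$ bits.

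If $N_j\ge1$, then $j\ge1$ and $t_j\ge5N_j$. We broadcast the list by Lemma~\ref{lem:broad} and put $\theta=\theta_{t_j}(w)$. If $N_j=0$, the list is empty and we put $\theta=0$. In both cases, $\theta\le t_j$. For $v=\sigma^\theta w$, the position $\theta$, the prefix $v[0,t_{j+1})$, and the sets $R(q,d)$ and $D$ are therefore known in round $t_j$.

\emph{Early rounds.}
Suppose that $\rho$ has been defined up to time $t_j$. Let $q=\rho(t_j)$, $v=\sigma^\theta w$, and $d=t_j-\theta$. The $j$-th \emph{hint} is the index of $f(q,d)$ in $R(q,d)\setminus D$, counted from $0$, and is $0$ if $f(q,d)$ is undefined. It is determined by $\rho(t_j)$, $\theta$, $w[0,2L)$, and the live states for the words $\sigma^tw$ with $t\le2L$. By induction on $j$, it is thus a regular map of $w$. By~\eqref{eq:hint}, $\lceil\log h_j\rceil$ prophecies reveal it in round $0$.

Let $q'$ be the element of $R(q,d)\setminus D$ selected by the hint, or the least element of $R(q,d)$ if there is none. Take the lexicographically least run from $q$ to $q'$ on $w[t_j,\theta+t_{j+1})$, and let $\rho$ follow it until time $t_{j+1}$. This segment is known in round $t_j$. If $q$ is live for $\sigma^{t_j}w$, then $q'=f(q,d)$, so $\rho(t_{j+1})$ is live for $\sigma^{t_{j+1}}w$. Consequently, if $w$ is accepted, then $\rho(L)$ is live for $\sigma^Lw$.

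\emph{Late rounds.}
From time $L$ on, $\rho$ is greedy. Hence it is accepting if $w$ is accepted. We broadcast the map $v\mapsto\rank_{\sigma^{4N}v}$. In round $r\ge L\ge5N$, the table $\rank_{\sigma^tw}$ is then known for a known $t$ with $r+1\le t\le r+4N$. The letters $w[r+1,t)$ are known by Lemma~\ref{lem:look}. By Lemma~\ref{lem:greedy}, so is $\rank_{\sigma^{r+1}w}$, and hence $\rho(r+1)$.

\emph{Counting.}
Lookahead and broadcasts use at most $acK+3(K+1)=O(\log^2n/(\log\log n)^2)$ prophecies. With $\Lambda=\log(5\kappa n)=(1+o(1))\log n$, the hints use
\[
\sum_{j<K}\lceil\log h_j\rceil\le K+\sum_{j\ge0}\max\{0,\Lambda-j\log c\}\le K+\Lambda+\frac{\Lambda^2}{2\log c}
\]
prophecies. Since $\log c=(1+o(1))\log\log n$, the bound follows.
\end{proof}

\section{Complete Prophecies for Arbitrary Quantifier Prefixes}\label{sec:general}

In a longer cascade, the input of $\A_i$ contains the runs of the earlier automata, which prophecies may not mention. However, greedy runs are determined by their current states and the remaining word. It therefore suffices to broadcast one table of ranks for each tuple of current states. We now announce the waypoints in full.

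\begin{lemma}\label{lem:cascade}
Consider a cascade with $n=|Q_1|\cdots|Q_m|$, and let $c\ge2$ be an integer. One can compute a guide with at most $(ac+2\log n)\lceil\log_c(10n^2)\rceil+3m$ prophecies.
\end{lemma}

\begin{proof}
Let $N=2n^2$ and $K=\lceil\log_c(5N)\rceil$.

\emph{Types.}
For $w\in\Sigma_i^\omega$ and states $q_1,\dots,q_i$, define the \emph{joint greedy run} successively for $j=1,\dots,i$: its $j$-th component is the greedy run of $\A_j$ from $q_j$ on the input $y_j(q_1,\dots,q_{j-1};w)$ induced by $w$ and the earlier components. Let $\tau_i(w)$ list the rank tables of $\A_j$ for the words $y_j(q_1,\dots,q_{j-1};w)$, for all $j\le i$ and all $q_1,\dots,q_{j-1}$. By Lemma~\ref{lem:greedy}, $\tau_i$ is regular. As every $|Q_j|$ is at least $2$, its values fit into
\[
\sum_{j\le i}|Q_1|\cdots|Q_{j-1}|\cdot|Q_j|^2\le n\sum_{j\le i}|Q_1|\cdots|Q_j|\le N
\]
bits.

We claim that a letter $\gamma$ and $\tau_i(w)$ determine $\tau_i(\gamma w)$, as well as the first step $(q_1,\dots,q_i)\to(q_1',\dots,q_i')$ of every joint greedy run on $\gamma w$. Suppose that $q_1',\dots,q_{j-1}'$ have been determined. Since suffixes of greedy runs are greedy,
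\[
y_j(q_1,\dots,q_{j-1};\gamma w)=(\gamma,q_1',\dots,q_{j-1}')\cdot y_j(q_1',\dots,q_{j-1}';w).
\]
The rank table of the last factor is listed in $\tau_i(w)$. It determines $q_j'$ and, by Lemma~\ref{lem:greedy}, the rank table of the left-hand side. The claim follows by induction on $j$.

\emph{Runs.}
Suppose that $\rho_1,\dots,\rho_{i-1}$ have been defined as regular maps of $w$. Let $g_i$ be the greedy run of $\A_i$ from its initial state on the induced input $y_i$. For each $j<K$, between times $t_j$ and $t_{j+1}$, let $\rho_i$ be the lexicographically least run from $g_i(t_j)$ to $g_i(t_{j+1})$ on $y_i[t_j,t_{j+1})$. From time $L$ on, let $\rho_i$ coincide with $g_i$.

Both $g_i$ and $\rho_i$ are regular maps of $w\in\Sigma_i^\omega$, and $\rho_i$ is accepting if $\A_i$ accepts $y_i$. Moreover, by induction on $i$, the runs $\rho_1,\dots,\rho_i$ from time $L$ on form a joint greedy run on $\sigma^Lw$.

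\emph{Prophecies.}
On level $i$, we use
\begin{itemize}
\item the lookahead prophecies for the $a_i-a_{i-1}$ new bits of $\Sigma_i$, where $a_0=0$,
\item $K\lceil\log|Q_i|\rceil$ prophecies giving the binary codes of $g_i(t_1),\dots,g_i(t_K)$, and
\item three prophecies broadcasting $v\mapsto\tau_i(\sigma^{4N}v)$.
\end{itemize}
In total, these are at most $acK+2K\log n+3m$ prophecies.

\emph{Knowledge.}
Fix $i$ and consider the prophecies of levels at most $i$. All waypoints of these levels are known in round $0$. For $j<K$, the word $w[t_j,t_{j+1})$ is known in round $t_j$. Together they determine, one after the other, the segments of $\rho_1,\dots,\rho_i$ between times $t_j$ and $t_{j+1}$. This covers all rounds $r<L$.

In round $r\ge L$, the type $\tau_i(\sigma^tw)$ is known for a known $t$ with $r+1\le t\le r+4N$, and so is $w[r,t)$. By the claim, $\tau_i(\sigma^{r+1}w)$ is known, and hence so is the step of the joint greedy run from $(\rho_1(r),\dots,\rho_i(r))$. By induction on $r$, the state $\rho_i(r+1)$ is known in round $r$.
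\end{proof}

Lemmas~\ref{lem:sound}, \ref{lem:guide}, and~\ref{lem:cascade} together give the improved completeness theorem.

\begin{theorem}\label{thm:upper}
Let $\T$ be a transition system and $\phi$ a HyperQPTL sentence with $a$ distinct atoms on universal variables. Let $n=\prod_{i=1}^m(1+|\B_i|\,|V|^{|E_i|})$, where $|\B_i|$ is the number of states of $\B_i$. For every integer $c\ge2$, one can compute a family of at most
\[
(ac+2\log n)\lceil\log_c(10n^2)\rceil+3m
\]
$\omega$-regular prophecies with which the coalition wins if and only if $\T\models\phi$. For $c=2$, this number is $O((a+\log n)\log n)$.
\end{theorem}

\section{Lower Bounds on the Number of Prophecies}

The lower bounds in this section do not use regularity: they hold for arbitrary languages as prophecies.

\subsection{Predictions at Many Scales}

Every suffix of a word may itself be played from round $0$. So the declarations in a short interval must serve all plays starting in that interval. The next lemma turns this into a bound that adds up over different scales.

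\begin{lemma}\label{lem:entropy}
Consider $p$ prophecies over $\Sigma=\{0,1\}^a$. Let $u,g,c,K\ge1$ and $\ell_0,\dots,\ell_{K-1}\ge0$ be integers with $g\le2u$ and $\ell_j+4\le c$ for all $j$. Suppose that $w(iuc^j)$ is known in round $gc^j$ whenever $0\le j<K$ and $4\le i<\ell_j+4$. Then
\[
p\ge\frac{u}{u+g}\cdot a\sum_{j<K}\ell_j.
\]
\end{lemma}

\begin{proof}
Put $u_j=uc^j$, $g_j=gc^j$, and $Z=u_{K-1}+g_{K-1}$. Let $w$ be a random word whose first $Z+u_K$ letters are independent and uniform, and whose other letters are fixed. All random variables below thus live on a finite probability space. For an interval $I$, let $P_I=(P(\sigma^tw))_{t\in I}$.

For each $j<K$, partition $[0,Z)$ into intervals of length $u_j+g_j\le3u_j$, called \emph{$j$-windows}. For a $j$-window $I$ with first position $z$, define the conditional entropies
\[
H^-(I)=H\bigl(P_I\mid w[0,z+4u_j)\bigr),\qquad
H^+(I)=H\bigl(P_I\mid w[0,z+(\ell_j+4)u_j)\bigr).
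\]

For $z\le z'<z+u_j$, the observation $\obs_{g_j}(\sigma^{z'}w)$ involves only positions in $I$. By hypothesis, it determines $w(z'+iu_j)$ for $4\le i<\ell_j+4$. Hence $P_I$ and $w[0,z+4u_j)$ determine the factor $w[z+4u_j,z+(\ell_j+4)u_j)$. This factor consists of $\ell_ju_j$ uniform letters, independent of the earlier ones. The chain rule gives
\begin{equation}\label{eq:drop}
H^-(I)=a\ell_ju_j+H^+(I).
\end{equation}

Now let $J$ be a $(j+1)$-window with first position $z$. It is a union of $j$-windows $I$. The first position $z'$ of each of them satisfies $z'+(\ell_j+4)u_j\le z+3u_{j+1}+u_{j+1}$. Entropy is subadditive and does not increase under further conditioning, so
\begin{equation}\label{eq:sub}
H^-(J)\le\sum_{I\subseteq J}H^+(I).
\end{equation}

Let $S_j$ be the sum of $H^-(I)$ over all $Z/(u_j+g_j)$ many $j$-windows, and let $S_K=0$. By~\eqref{eq:drop} and~\eqref{eq:sub}, we have $S_j\ge Za\ell_j\frac{u}{u+g}+S_{j+1}$ for all $j<K$. Since $S_0\le pZ$, the lemma follows.
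\end{proof}

\subsection{The $\forall^*\exists^*$-Fragment}

We build systems in which Verifier must make the predictions of Lemma~\ref{lem:entropy}. Let
\[
\phi_{\mathrm{copy}}^a=\forall\pi.\ \exists\pi'.\ \pe_{\pi'}\wedge\G\bigwedge\nolimits_{i=1}^a(\px^i_\pi\leftrightarrow\px^i_{\pi'}).
\]
This sentence has size $O(a)$, and $\phi^1_{\mathrm{copy}}$ is $\phi_{\mathrm{copy}}$.

\begin{lemma}\label{lem:system}
Let $a,u,K\ge1$, $\ell_0,\dots,\ell_{K-1}\ge0$, and $c\ge\max_ju(\ell_j+4)$ be integers. There is a system $\T\models\phi_{\mathrm{copy}}^a$ with at most $2^{a+1}+\sum_{j<K}c^{j+1}2^{(\ell_j+1)a}$ vertices on which Verifier needs at least $\frac{u}{u+1}a\sum_{j<K}\ell_j$ prophecies.
\end{lemma}

\begin{proof}
Identify $\Sigma=\{0,1\}^a$ with the valuations of $\px^1,\dots,\px^a$. The system has one \emph{free} vertex for each letter, labeled by that letter. The free vertices are initial, and all edges between them, including loops, are present.

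Put $J_0=\{0\}$. For $j<K$ and $c^j\le r<c^{j+1}$, put
\[
J_r=\{r\}\cup\{iuc^j\mid4\le i<\ell_j+4\}.
\]
For each $r<c^K$ and each map $f\colon J_r\to\Sigma$, add a vertex $(r,f)$ labeled by $f(r)$ and $\pe$. It is initial if $r=0$. There is an edge from $(r,f)$ to $(r+1,f')$ if $f$ and $f'$ agree on $J_r\cap J_{r+1}$. The vertices with $r=c^K-1$ have edges to all free vertices. The size bound is immediate. Every $w\in\Sigma^\omega$ is produced by the path that visits the vertices $(r,w|_{J_r})$ and then continues through free vertices. So the sentence holds.

Let Falsifier play $w$ on the free vertices and declare truthfully. Then Verifier's move in round $r$ is a function of $\obs_r(w)$. If she wins, her path starts with vertices $(0,f_0),(1,f_1),\dots$ and produces $w$. A position $t=iuc^j$ with $4\le i<\ell_j+4$ is smaller than $c^{j+1}$, so it belongs to $J_r$ for all $r$ with $c^j\le r\le t$. Hence $f_{c^j}(t)=f_t(t)=w(t)$, and $w(t)$ is known in round $c^j$. Now apply Lemma~\ref{lem:entropy} with $g=1$.
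\end{proof}

\begin{theorem}\label{thm:ae}
\begin{enumerate}
\item There is a constant $s_0$ such that, uniformly for $s_0\le s\le\beta$, the maximum of $\pn(\T,\phi)$ over all $\forall^*\exists^*$ HyperLTL sentences $\phi$ and systems $\T\models\phi$ with $|\phi|\le s$ and $\|\T,\phi\|\le\beta$ is
\[
\Theta\left(\frac{\beta^2}{\log(1+\beta/s)}\right).
\]
\item For every fixed $\forall^*\exists$ HyperQPTL sentence $\phi$, the maximum of $\pn(\T,\phi)$ over all $\T\models\phi$ with at most $n$ vertices is at most
\[
\left(\frac12+o(1)\right)\frac{\log^2n}{\log\log n}.
\]
For $\phi_{\mathrm{copy}}$, equality holds.
\end{enumerate}
\end{theorem}

\begin{proof}
1. For the upper bound, apply Theorem~\ref{thm:upper} with $c=\lceil1+\beta/s\rceil$. There, $m=1$, $ac\le3\beta$, $\log c=O(\beta)$, and $\log n=O(\beta)$ by Proposition~\ref{prop:aut}.

For the lower bound, fix a small constant $\varepsilon>0$. Apply Lemma~\ref{lem:system} with $u=1$, $a=\lfloor\varepsilon s\rfloor$, all $\ell_j$ equal to $\ell=\lfloor\beta/s\rfloor$, $c=\ell+4$, and $K=\lfloor\varepsilon\beta/\log c\rfloor$. The system has at most $4c^K2^{(\ell+1)a}\le2^{3\varepsilon\beta+2}$ vertices. For small $\varepsilon$ and large $s_0$, both size constraints hold and $a,K\ge1$. Verifier needs $a\ell K/2=\Omega(\beta^2/\log c)$ prophecies, and $\log c=\Theta(\log(1+\beta/s))$.

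2. The cascade consists of one automaton with $O(n)$ states over a fixed alphabet. So the upper bound follows from Lemmas~\ref{lem:guide} and~\ref{lem:single}.

For the lower bound, let $b=\lfloor\log n\rfloor$, $u=\lceil\log b\rceil$, $c=u(b+4)$, and $\mu=\lceil\log c\rceil=(1+o(1))\log\log n$. Apply Lemma~\ref{lem:system} with $a=1$, $K=\lfloor b/\mu\rfloor-2$, and $\ell_j=(K-1-j)\mu\le b$. We have $c^{j+1}2^{\ell_j+1}\le2^{K\mu+1}\le2n/c^2$. Hence the system has at most $4+2Kn/c^2\le n$ vertices for large $n$. The number of prophecies is at least
\[
\frac{u}{u+1}\cdot\frac{\mu K(K-1)}2=\left(\frac12-o(1)\right)\frac{b^2}{\mu}.\qedhere
\]
\end{proof}

\subsection{Beyond $\forall^*\exists^*$}

Further quantifiers let us force a Verifier to produce a very wide binary counter. Its powers of two then provide the scales for Lemma~\ref{lem:entropy}. We use a proposition $\pb$ for the bits and a proposition $\pd$ for the first position of each counter value, and define
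\begin{align*}
\nxt&=\pb\oplus\X(\pb\U\pd),\\
\zero&=\pd\wedge\neg\pb\wedge\X(\neg\pb\U\pd),\\
\one&=\pd\wedge\bigl((\neg\pb\wedge\neg\X\pd)\U(\pb\wedge\X(\neg\pb\U\pd))\bigr),
\end{align*}
where $\oplus$ is exclusive or. A subscript $\pi$ on one of these formulas is applied to all its propositions.

A trace is an \emph{$M$-counter} if $\pd$ holds exactly on one residue class modulo $M$ and, for all $j$, $\pb$ holds at $j+M$ if and only if $\nxt$ holds at $j$. The factors of length $M$ starting at the $\pd$-positions then hold consecutive numbers modulo $2^M$, most significant bit first. The formula $\zero$ marks the starts of those with value $0$, and $\one$ marks the starts of those whose value is a power of two.

Let $\T_{\mathrm{all}}$ be the complete system whose eight vertices are the valuations of $\pb,\pd,\px$, all of them initial. Let $\T_n$ be its disjoint union with a cycle of $n$ initial vertices, all labeled $\po$, exactly one of which is also labeled $\pd$.

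\begin{lemma}\label{lem:counter}
In each of the following cases, there is a HyperLTL formula $C(\pi)$ that defines the $M$-counters, for some $M$, and whose prefix consists of $k$ alternating quantifiers starting with $\forall$.
\begin{enumerate}
\item Over $\T_{\mathrm{all}}$, for fixed $k\ge0$ and every $s\ge2$, with $|C|=O(s)$ and $M\ge\exp_k(s)$.
\item Over $\T_n$, for fixed $k\ge1$, with $C$ independent of $n$ and $M\ge\exp_{k-1}(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a formula $R(\pi)$ an \emph{$M$-ruler} if the sets of positions marked by $\zero$, on the traces of the system that satisfy $R$, are exactly the residue classes modulo $M$. A formula defining the $M$-counters is an $M2^M$-ruler. Indeed, $\zero$ marks a residue class modulo $M2^M$ on each $M$-counter, and all classes arise because suffixes of $M$-counters are $M$-counters.

For an $M$-ruler $R$, let $R^+(\pi)=\forall\pi'.\,(R(\pi')\to\chi)$, where $\chi$ is
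\begin{align*}
&\F\pd_\pi\wedge\bigl(\F(\pd_\pi\wedge\zero_{\pi'})\to\G(\pd_\pi\leftrightarrow\zero_{\pi'})\bigr)\\
&\qquad{}\wedge\G\Bigl(\zero_{\pi'}\to\bigl(\nxt_\pi\leftrightarrow\X(\neg\zero_{\pi'}\U(\zero_{\pi'}\wedge\pb_\pi))\bigr)\Bigr).
\end{align*}
As $\zero_{\pi'}$ ranges over all residue classes, the first line says that $\pd$ marks exactly one of them. The second line says that $\nxt$ at $j$ agrees with $\pb$ at $j+M$, for all $j$. So $R^+$ defines the $M$-counters. If $R$ has $k$ alternating quantifiers starting with $\forall$, then the prenex form of $R^+$ has $k+1$. Its size exceeds that of $R$ by a constant. Thus one more quantifier takes us from $M$-counters to $M2^M$-counters.

For the first claim, start with the quantifier-free definition of the $s$-counters,
\[
\F\pd\wedge\G(\pd\leftrightarrow\X^s\pd)\wedge\G\bigl(\pd\to\X(\neg\pd\wedge\X(\neg\pd\wedge\cdots))\bigr)\wedge\G(\nxt\leftrightarrow\X^s\pb),
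\]
where the third conjunct has $s-1$ occurrences of $\neg\pd$. For the second claim, note that $\po_\pi$ is an $n$-ruler over $\T_n$, and start with $(\po_\pi)^+$.
\end{proof}

\begin{theorem}\label{thm:tower}
Fix a pattern of at least three alternating quantifier blocks, and let $k$ be the number of blocks after the first existential one. The maximum of $\pn(\T,\phi)$ over all HyperLTL sentences $\phi$ with this pattern and all $\T\models\phi$ with $\|\T,\phi\|\le\beta$ is $\exp_k(\Theta(\beta))$. The lower bound holds already for a fixed system, and also for a fixed sentence.
\end{theorem}

\begin{proof}
Note that $k\ge1$. By Proposition~\ref{prop:aut}, the number $n$ in Theorem~\ref{thm:upper} satisfies $\log n\le\exp_k(O(\beta))$. Squaring preserves a bound of this form, which gives the upper bound.

For the lower bound, take $C$ and $M$ from either case of Lemma~\ref{lem:counter}, and let
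\[
\pred(\eta,\pi,\pi')=\zero_\eta\wedge\G\bigl(\px_{\pi'}\leftrightarrow\X(\neg\one_\eta\U(\one_\eta\wedge\px_\pi))\bigr).
\]
This says that the counter $\eta$ starts with value $0$, and that $\pi'$ always predicts the value of $\px$ on $\pi$ at the next position marked by $\one_\eta$. If the pattern starts with $\forall$, we use the prenex form of
\[
\forall\pi.\ \exists\pi'.\ C(\pi')\wedge\pred(\pi',\pi,\pi').
\]
If it starts with $\exists$, then $k\ge2$, and we use the prenex form of
\[
\exists\eta.\ \bigl(C(\eta)\wedge\forall\pi.\ \exists\pi'.\ \pred(\eta,\pi,\pi')\bigr)
\]
in which $\forall\pi$ and $\exists\pi'$ join the blocks of the first and second quantifier of $C$, respectively. Both sentences have the required pattern. Both hold, as the system contains all traces over $\pb,\pd,\px$.

Suppose that the coalition wins with $p$ prophecies. Let Falsifier declare truthfully, play a word $w\in\{0,1\}^\omega$ on the proposition $\px$ of $\pi$, and keep all other propositions false on all his traces. His declarations in round $t$ are then a fixed function of $\sigma^tw$. So the value of $\px$ on $\pi'$ at position $r$ is known in round $r$.

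By Lemma~\ref{lem:sound}, the first existential trace is an $M$-counter, and $\pred$ holds. Below position $M2^M$, the formula $\one$ marks exactly the positions $M2^i$ with $0\le i<M$. Hence $w(4M\cdot8^j)$ is known in round $2M\cdot8^j$ for all $j<\lfloor M/3\rfloor$. Lemma~\ref{lem:entropy} with $a=1$, $u=M$, $g=2M$, $c=8$, and all $\ell_j=1$ yields
\[
p\ge\tfrac13\lfloor M/3\rfloor.
\]
In the first case of Lemma~\ref{lem:counter}, the system is fixed, $\|\T,\phi\|=O(s)$, and $M\ge\exp_k(s)$. In the second, the sentence is fixed, $\|\T,\phi\|=O(\log n)$, and $M\ge\exp_k(\log n)$. Either way, we obtain the bound $\exp_k(\Omega(\beta))$.
\end{proof}

\begin{remark}
For a fixed system, Theorem~\ref{thm:ae} bounds the number of prophecies for $\forall^*\exists^*$ HyperLTL by $O(|\phi|^2)$. This is attained over $\T_{\mathrm{all}}$. Let $C$ be the quantifier-free definition of the $s$-counters. The sentence
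\[
\forall\pi_1\cdots\forall\pi_s.\ \exists\eta\,\exists\pi_1'\cdots\exists\pi_s'.\ C(\eta)\wedge\bigwedge\nolimits_{i=1}^s\pred(\eta,\pi_i,\pi_i')
\]
has size $O(s)$. The preceding argument, with $a=M=s$, shows that it needs $\frac s3\lfloor s/3\rfloor$ prophecies.
\end{remark}

\section{Conclusion}

The game of Winter and Zimmermann is complete with polylogarithmically many prophecies in the size of nondeterministic automata for its subformulas, up to a factor linear in the formula. The resulting bounds are optimal up to a constant factor for $\forall^*\exists^*$ HyperLTL, and up to a factor $1+o(1)$ in the size of the system for $\forall^*\exists$-sentences. For all longer patterns of quantifier blocks, they are optimal up to the constant at the top of the tower, and no elementary bound holds for full HyperLTL.

These results concern the number of prophecies. The individual prophecies may require large automata, so we do not claim a faster model-checking algorithm. It remains open how the number of prophecies can be traded against the size of the automata that check them.

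\end{document}
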